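\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\hh}{\widehat h}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\title[Bogomolov for semiabelian varieties using determinants]{The Bogomolov conjecture for semiabelian varieties over globally valued fields using determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

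\begin{abstract}
Hultberg reduced the Bogomolov conjecture for semiabelian varieties over a globally valued field to the case of abelian varieties, and deduced a new gap principle. We give a short proof of his theorem in which an estimate for determinants replaces arithmetic intersection theory. The reduction works in every characteristic. In characteristic $0$ the same estimate also handles abelian varieties, so no earlier case of the Bogomolov conjecture and no non-degeneracy theorem is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A globally valued field (GVF) is a field carrying a Weil height. Such fields admit ultraproducts. Hrushovski pointed out that, for this reason, the Bogomolov conjecture over all GVFs of characteristic $0$ amounts to the new gap principle of Gao, Ge and K\"uhne \cite{GGK}. Hultberg \cite{Hul} took this route to extend the gap principle to semiabelian varieties. This article gives an elementary proof of his result.

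Let $K$ be an algebraically closed GVF. Let $G$ be a semiabelian variety over $K$, with torus $T\cong\Gm^t$ and abelian quotient $\pi:G\to A$. Choose an ample symmetric line bundle $M$ on $A$ and an integral polytope $\Delta\subset\bbR^t$ with $0$ in its interior. The polytope gives a compactification $\ov G$ and a boundary divisor $D$. We write $\hh$ for the canonical height attached to $\pi^*M+D$.

If $K$ is non-archimedean, its elements of height $0$ form a field $k$, and $\tr:G^{K/k}\otimes K\to G$ denotes the Chow trace. If $K$ is archimedean, the trace is taken to be $0$. Subvarieties are closed and integral. The two conjectures of \cite{Hul} read as follows.

\medskip\noindent
\textbf{Bogomolov conjecture for $A$ (BC).} \textit{If a subvariety $Z\subset A$ has N\'eron--Tate height $\hh(Z)=0$, equivalently if its points of height $<\epsilon$ are dense for all $\epsilon>0$, then $Z=\tr(Z_0\otimes K)+B+a$. Here $Z_0\subset A^{K/k}$ is a subvariety, $B$ is an abelian subvariety and $\hh(a)=0$.}

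\medskip\noindent
\textbf{Bogomolov conjecture for $G$ (BCSA).} \textit{Let $X\subset G$ be a subvariety. Assume that, for some GVF extension $F/K$, the sets $\{x\in X(F)\mid \hh(x)<\epsilon\}$ with $\epsilon>0$ are all dense in $X_F$. Then $X$ is special. This means that its image in $\wt G=G/\Stab(X)$ is
\[
\wt X=\tr(X_0\otimes K)+g,
\]
where $X_0\subset\wt G^{K/k}$ is a subvariety and $g$ is a point of height $0$ over a GVF extension.}

\begin{mainthm}[{\cite[Theorem 2]{Hul}}]\label{thm:main}
If $A$ satisfies \textup{(BC)}, then $G$ satisfies \textup{(BCSA)}. Moreover, \textup{(BCSA)} holds unconditionally if $K$ has characteristic $0$ or if $\dim A\le1$.
\end{mainthm}

Let $Q_1,\dots,Q_t\in A^\vee(K)$ be the extension classes of $G$, and put $h(G)=h_{\mathrm{Fal}}(A)+\sum_j\hh(Q_j)$. The three gap principles of \cite{Hul} can be stated together.

\begin{mainthm}[New gap principle]\label{thm:gap}
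Fix $n,d\geq1$ and $\Delta$. There are $c_1,c_2,c_3>0$ with the following property. Let $\dim G=n$, and assume that $K$ has characteristic $0$ or $>c_3$, or that $\dim A\le 1$. Let $X\subset G$ be a subvariety of degree at most $d$ with respect to $\pi^*M+D$, with finite stabilizer, such that $X-X$ generates $G$. Then
\[
\bigl\{x\in X(K)\mid \hh(x)<c_1\max\{\height(2),h(G)\}\bigr\}
\]
lies in a proper closed subset of $X$ of degree less than $c_2$.
\end{mainthm}

Hultberg's proof of Theorem~\ref{thm:main} builds on the work of Luo and Yu \cite{LY} over function fields. It uses intersection numbers and both Zhang inequalities over GVFs, existential closedness, equidistribution over adelic curves, relative Faltings--Zhang maps and canonical measures on Tate curves. Its characteristic $0$ part also needs the archimedean Bogomolov theorem of \cite{CM22} and the non-degeneracy theorem of \cite{GGK}. Lin, Lu and Yap \cite{LLY} have since proved (BC) in all characteristics by Arakelov theory; for semiabelian varieties they invoke Hultberg's reduction. Over $\ov{\mathbb Q}$, Han, Luo and Yu \cite{HLY} obtain a uniform Bogomolov theorem for semiabelian varieties through Betti maps and mixed Shimura varieties.

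Our proof works with heights of points. One determinant shows that, over a suitable countable field $E$, an embedding of $\ov{E(x)}$ taking a point $x$ of height $0$ to a point of height $0$ preserves all heights (Corollary~\ref{cor:inv}). We apply this mainly to translations by torsion points, in three ways.
\begin{enumerate}
\item Over an archimedean GVF, sums of small points of $X$ have vanishing Fourier coefficients. This forces $X$ to be a coset.
\item Over a non-archimedean GVF, the locus of a generic point of height $0$ over $E$ and the constants has so many translation symmetries that it is a coset. This is the reduction to $A$.
\item In characteristic $0$, a second determinant bounds the Jacobian of a small correspondence independently of its degree. Composing correspondences then settles traceless abelian varieties.
\end{enumerate}
The height of a subvariety occurs only once, when we check the hypothesis $\hh(Z)=0$ of (BC). The unconditional assertions do not use that step.

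Several ideas are borrowed. Proposition~\ref{prop:equi} is a form of the equidistribution theorem \cite{SUZ,Yua,CT,CM22}. Using the maps $[a]$ to overcome the lack of a polarization on $G$ goes back to K\"uhne \cite{Kuh}; see also \cite{BS}. Habegger \cite{Hab} obtains height inequalities from auxiliary polynomial relations, and Bilu \cite{Bil} uses Fourier coefficients for tori. Step (2) is modelled on the orthogonality and socle arguments of Hrushovski \cite{Hru}. Step (3) ends, as do the proofs of Ullmo and Zhang \cite{Ull,Zha}, by comparing two volume forms of which one vanishes on a diagonal. The passage from Theorem~\ref{thm:main} to Theorem~\ref{thm:gap} is the compactness argument of Hrushovski and Hultberg, included for completeness.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls GVFs and proves the determinant estimate. Section~\ref{sec:small} proves the invariance of heights. Section~\ref{sec:gap} deduces Theorem~\ref{thm:gap} from Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. A reader who accepts (BC) may skip \S\ref{sec:traceless}.

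\section{Preliminaries on globally valued fields}\label{sec:prelim}

\subsection{Heights and determinants}
A GVF $F$ has a height $h$ on nonzero tuples. By \cite[Corollary 1.3]{BDHS}, on each countable subfield it takes the form
\[
h(u_0,\dots,u_n)=\int\log\max_i|u_i|_v\,d\nu(v).
\]
Here $v$ runs through a measure space of absolute values, and $\log|u|_v$ is integrable with integral $0$ for each $u\ne0$. Put $\height(u)=h(1,u)$, so that
\begin{equation}\label{eq:L1}
2\height(u)=\int\bigl|\log|u|_v\bigr|\,d\nu(v)\qquad(u\neq0).
\end{equation}
Heights extend to algebraic closures \cite[Proposition 10.5]{BDHS}, so we take all GVFs to be algebraically closed.

We normalize archimedean absolute values by $|2|_v=2$. Their total mass is then $\kappa=\height(2)/\log2$, and $F$ is \emph{archimedean} if $\kappa>0$. Otherwise the elements of height $0$ form an algebraically closed field $k_F$, the field of \emph{constants}.

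A set of points of a quasi-projective variety is \emph{bounded} if $h$ is bounded on it. Field operations and taking roots of nonzero polynomials of bounded degree preserve boundedness. Hence so do images under morphisms and preimages under quasi-finite morphisms. In particular the notion does not depend on the embedding.

\begin{lemma}\label{lem:det}
Let $\ell_1,\dots,\ell_R$ be the rows of an invertible matrix over $F$, and let $\ell'_1,\dots,\ell'_R\in F^R$. Let $I_1,\dots,I_m$ be disjoint sets of row indices and let $t_1,\dots,t_m\in F$. Suppose that, for each $J\subset\{1,\dots,m\}$, replacing $\ell_j$ by $\ell_j'$ for all $j\in\bigcup_{i\in J}I_i$ multiplies the determinant by $\pm\prod_{i\in J}t_i$. Then
\[
\sum_{i=1}^m\height(t_i)\le\sum_{j=1}^Rh(\ell_j,\ell_j')+\kappa\log R!.
\]
\end{lemma}

\begin{proof}
The left side is the height of the tuple formed by the $2^m$ determinants. At $v$, each of them has absolute value at most $\prod_j\max(|\ell_j|_v,|\ell'_j|_v)$ in terms of maximum norms, times $R!$ if $v$ is archimedean. Take logarithms and integrate.
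\end{proof}

\subsection{Ultraproducts of GVFs}
Fix a non-principal ultrafilter on $\mathbb N$. Let $F_i$ be GVFs in which $\height(2)$ is bounded. The sequences of bounded height form an algebraically closed subfield of the ordinary ultraproduct of the $F_i$. With the limit of the heights it is a GVF \cite[\S11]{BDHS}, which we call the \emph{bounded ultraproduct}.

\subsection{Fields of definition}
The \emph{locus} of a point over a subfield $E\subset F$ is the zero set of all equations over $E$ that the point satisfies. The point is \emph{generic} over $E$ in its locus. We use the following standard facts freely.

A closed set has a smallest field of definition. It is defined over any subfield over which it has a dense set of points. Torsion points are dense in a semiabelian variety. Consequently semiabelian subvarieties and homomorphisms are defined over every algebraically closed field over which the ambient groups are defined.

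\section{Small points on semiabelian varieties}\label{sec:small}

\subsection{Points of height $0$}
Let $G$ be a semiabelian variety over $F$. After taking multiples we may assume that $M$ and $L=\pi^*M+D$ are very ample, and we embed $\ov G$ by $|L|$. For $a\geq 1$, multiplication by $a$ extends to $\ov G$, and $[a]^*L=a^2\pi^*M+aD$. The canonical height is the sum of the Tate limits for $\pi^*M$ and $D$. Both are nonnegative on $G$, so on $G(F)$ we have
\[
a\,\hh(x)\le\hh(ax)\le a^2\,\hh(x),\qquad |\hh-h|\le C_G.
\]
Thus $G^\circ=\{x\in G(F)\mid\hh(x)=0\}$ is the set of points whose multiples form a bounded set, and
\begin{equation}\label{eq:orbit}
h(ax)\le C_G\qquad(x\in G^\circ,\ a\ge1).
\end{equation}

It follows that $G^\circ$ is a subgroup containing the torsion. It is compatible with products and preserved by homomorphisms, and $\psi^{-1}(G^\circ)=H^\circ$ if $\psi:H\to G$ has finite kernel. If $F$ is non-archimedean and $G$ is defined over $k_F$, we can embed $G$ over $k_F$. The error terms in Tate's limit then vanish, so $\hh=h$ and $G^\circ=G(k_F)$.

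Call a subvariety $X\subset G$ \emph{small} if, for each countable field of definition $E\subset F$, some point of $X\cap G^\circ$ is generic in $X$ over $E$. Then $X\cap G^\circ$ is dense in $X$ and contains infinite sequences of independent generic points. Smallness is preserved by products, by translation by $G^\circ$, and by closures of images under homomorphisms. In particular, the group generated by $X-X$ is small.

\begin{lemma}\label{lem:sat}
Under the hypothesis of \textup{(BCSA)}, $X$ is small over the bounded ultrapower of $F$.
\end{lemma}

\begin{proof}
Work in an affine chart of $X$. Let $P_1,P_2,\dots$ be polynomials over the ultrapower that are nonzero on $X$, and represent $P_j$ by a sequence $(P_{j,i})_i$. Choose $x_i\in X(F)$ with $\hh(x_i)<1/i$, outside the zeros of those $P_{j,i}$, $j\le i$, that are nonzero on $X$. Then $x=(x_i)$ satisfies $P_j(x)\neq0$ for all $j$, and $h(ax)\le C_G$ for all $a$.
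\end{proof}

\subsection{Equidistribution of heights}

\begin{proposition}\label{prop:equi}
Let $W$ be a variety over $F$, let $\rho:W\to G$ be generically finite onto its image, and let $f$ be a regular function on $W$. If $S,S'\subset\rho^{-1}(G^\circ)$ are dense in $W$, then
\[
\inf_{w\in S'}\height f(w)\le\sup_{w\in S}\height f(w).
\]
\end{proposition}

\begin{proof}
Call the two sides $\alpha$ and $\beta$. We may assume that $d=\dim W>0$. Shrink $W$ so that it is affine and $\rho$ is quasi-finite; then $S\cup S'$ is bounded. Extend $\rho$ to a morphism $\ov W\to\ov G$ from a projective compactification. Choose a very ample $H$ on $\ov W$ such that $f=f_1/f_0$ for sections $f_0,f_1$ of $H$. Shrinking again, assume that $f_0$ has no zero on $W$.

The map $w\mapsto(w,a\rho(w))$, followed by the Segre embedding, embeds $\ov W$ with hyperplane class $H_a=H+\rho^*[a]^*L$. By \eqref{eq:orbit}, the points of $S\cup S'$ have height at most $C$ in this embedding, where $C$ does not depend on $a$.

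Fix an integer $e\ge1$ and $0<\epsilon<1$. Since $\rho^*L$ is big, $b\rho^*L-H$ is effective for some $b\geq 1$. Then $bH_a-aH$ is effective, and so for large $a$
\[
(H_a+eH)^d\le(1+eb/a)^dH_a^d<(1+\epsilon)H_a^d.
\]
Fix such an $a$. For large $l$, the space $V=H^0(\ov W,lH_a)$ has a basis of $r$ monomials of degree $l$ in the coordinates, and $h^0(l(H_a+eH))\le(1+\epsilon)r$. Hence
\[
N=\{(s,s')\in V^2\mid f_0^{el}s=f_1^{el}s'\}
\]
has dimension $m\ge(1-\epsilon)r$.

Since $S$ is dense, $N$ is cut out by $2r-m$ of the linear forms $s(w)-f(w)^{el}s'(w)$ with $w\in S$. Each has height at most $lC+el\beta$. Since $S'$ is dense and $s'$ determines $s$ on $N$, there are $w_1,\dots,w_m\in S'$ for which the forms $s'(w_i)$ are independent on $N$. Together these $2r$ forms are the rows of an invertible matrix.

Modulo the first $2r-m$ rows, the form $s(w_i)$ equals $f(w_i)^{el}s'(w_i)$. Apply Lemma~\ref{lem:det}, replacing $s'(w_i)$ by $s(w_i)$ and leaving the first rows unchanged. It gives
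\[
mel\alpha\le(2r-m)el\beta+2rlC+2\kappa r\log(2r).
\]
Divide by $rel$ and let $l\to\infty$. As $r$ grows polynomially in $l$, we obtain
\[
(1-\epsilon)\alpha\le(1+\epsilon)\beta+2C/e.
\]
Now let $e\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:inv}
Every countable subfield of $F$ lies in a countable algebraically closed subfield $E$ with the following property. Let $G$ be a semiabelian variety over $E$, let $x\in G^\circ$, and let $\sigma:\ov{E(x)}\to F$ be an $E$-embedding with $\sigma x\in G^\circ$. Then $\height(\sigma u)=\height(u)$ for all $u\in\ov{E(x)}$.
\end{corollary}

\begin{proof}
Over a countable field there are countably many data $(G,W,\rho,f)$ as in Proposition~\ref{prop:equi}. For each of them and each $c\in\mathbb Q$, adjoin fields of definition for the closures of
\[
S_{<c}=\{w\in\rho^{-1}(G^\circ)\mid\height f(w)<c\}
\]
and of the analogous set $S_{>c}$. Take the algebraic closure and repeat. Let $E$ be the union of the resulting sequence of fields.

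Given $x,\sigma,u$, let $W\subset G\times\mathbb A^1$ be the locus of $(x,u)$ over $E$, with projections $\rho$ and $f$. If $\height(u)\neq\height(\sigma u)$, choose rationals $c<c'$ strictly between these two numbers. Each of $S_{<c}$ and $S_{>c'}$ contains a generic point of $W$ over $E$ and has closure defined over $E$. So both are dense, contradicting Proposition~\ref{prop:equi}.
\end{proof}

We call such an $E$ a \emph{base field}. An embedding $\sigma$ as in the corollary preserves bounded sets. Therefore it also preserves the points of height $0$ on every semiabelian variety over $E$.

\section{New gap principle}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, assuming Theorem~\ref{thm:main}]
Suppose that $(K_i,G_i,M_i,X_i)$ is a counterexample for $c_1=1/i$ and $c_2=c_3=i$. Let $\Sigma_i\subset X_i(K_i)$ be the set in the statement, and put $g=n-t$.

The closure $Z_i$ of $\pi(X_i)$ has degree at most $d$, because $\pi^*M_i$ and $D$ are nef. The alternating sum $\mu:Z_i^{2g}\to A_i$ is surjective, and $2gM_i^{\boxtimes 2g}-\mu^*M_i$ is nef. So the degree of $M_i$ is bounded. After adding level structures, the $G_i$ with their polarizations thus give points $s_i$ of one affine scheme $S$ of finite type over $\bbZ$. For $S$ take a finite disjoint union of affine open subsets of the $t$-th fibre powers of the dual universal abelian schemes over the fine moduli spaces of \cite[Theorem 7.9]{MFK}. The polarization determines $2M_i$, and hence heights and degrees.

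Fix affine coordinates on $S$ and embed the compactified universal family by a multiple of $\pi^*M+D$, scaling $\hh$ accordingly. Put $H(s)=\max\{\height(2),h(1,s)\}$. There is a constant $C$ such that, for all GVF-valued points $s$,
\[
|\hh-h|\le CH(s)\ \text{ on }G_s,\qquad h(G_s)\le CH(s).
\]
The first bound is Tate's argument applied to polynomial identities over $S$, which also bounds the $\hh(Q_j)$. The Faltings height is $O(H(s))$ because the Hodge bundle is an adelic line bundle on $S$ \cite[\S2.6]{YZ}.

Since $\Sigma_i$ is nonempty, $H(s_i)>0$. Rescale the height of $K_i$ so that $H(s_i)=1$. Let $K^*$ be the ordinary ultraproduct of the $K_i$ and $K\subset K^*$ the bounded one. Then $K$ has characteristic $0$ or $g\le1$. We obtain $s\in S(K)$ with $H(s)=1$; put $G=G_s$.

The $X_i$ have bounded degree, so they define a subvariety $X\subset G_{K^*}$ with finite stabilizer such that $X-X$ generates $G$. Every sequence $x_i\in\Sigma_i$ gives a point of $X\cap G(K)$ of height $0$. These points are dense in $X$. Indeed, a proper hypersurface section of $X$ comes from proper closed subsets of the $X_i$ of bounded degree, and these do not contain $\Sigma_i$ for large $i$. So $X$ is defined over $K$, and it is special by Theorem~\ref{thm:main}. As $n\ge1$, the field $K$ is non-archimedean and there is an isogeny $G_0\otimes K\to G$ with $G_0$ defined over $k$.

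Consider the induced isogeny $A_0\otimes K\to A$. Its kernel is defined over $k$, because the characteristic is $0$ or $g\le1$. Hence $A$, its polarization and its level structure are defined over $k$. The pullback of $Q_j$ to $A_0$ is an integer combination of the extension classes of $G_0$. The dual isogeny is finite, so $Q_j$ is defined over $k$ too. Thus $s\in S(k)$ and $H(s)=0$, a contradiction.
\end{proof}

\section{Proof of the Bogomolov conjecture}\label{sec:proof}

\subsection{Archimedean GVFs}

\begin{proposition}\label{prop:arch}
If $F$ is archimedean, every small subvariety $X\subset G$ is a coset.
\end{proposition}

\begin{proof}
Translate $X$ so that $0\in X$, and assume that $X$ generates $G$. We show that $X=G$. Choose a base field $E$ of definition and independent generic points $x_1,x_2,\ldots\in X\cap G^\circ$ over $E$. Let $E'=E(x_1,x_2,\dots)$.

Identify the archimedean absolute values of $E'$ with the embeddings $v:E'\to\bbC$ that send a fixed $\sqrt{-1}$ to $i$. Let $\nu_\infty$ be the restriction of $\nu$ to them; it is finite and nonzero. We have $G_v(\bbC)\cong U_v\times\bbR^t$, where $U_v=H_1(G_v(\bbC),\bbR/\bbZ)$ is the maximal compact subgroup. After spreading $G$ out over a variety, these subgroups form a locally trivial family. So we can identify all $U_v$ with one torus $U=(\bbR/\bbZ)^N$, in a way that is Borel in $v|_E$.

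\smallskip
\emph{Step 1. If $y\in G(E')\cap G^\circ$, then $v(y)\in U_v$ for $\nu_\infty$-almost all $v$.}
Choose projective coordinates in which the boundary of $\ov G$ is $z_0=\dots=z_s=0$. The function $\lambda_v=\log(\max_j|z_j|_v/\max_{j\le s}|z_j|_v)$ is nonnegative at all places, and is proper on $G_v(\bbC)$ at the archimedean ones. By \eqref{eq:orbit}, $\int\lambda_v(ay)\,d\nu\le C_G$ for all $a$. Fatou's lemma gives $\liminf_a\lambda_v(ay)<\infty$ almost everywhere. So the $\bbR^t$-component of $v(y)$ vanishes.

\smallskip
\emph{Step 2. If moreover $y$ is generic in $G$ over $E$, then $\int\chi(v(y))\,d\nu_\infty=0$ for every nontrivial character $\chi$ of $U$.}
We first show that the function $\height$ on $E(y)$ determines the joint distribution of the $v(u)$, $u\in E(y)$. On the places with $|2|_v\neq1$, consider the finite measure $\nu'=\bigl|\log|2|_v\bigr|\,\nu$ and the functions $\xi_u=\log|u|_v/\log|2|_v$ for $u\ne0$. For integers $a$ and $b>0$, \eqref{eq:L1} gives
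\[
\tfrac2b\height(u^b2^{-a})=\int|\xi_u-a/b|\,d\nu'+c_u,
\]
with $c_u$ independent of $a/b$. The second derivative of this convex function of $a/b$ is twice the distribution of $\xi_u$. Since $\xi_{uu'}=\xi_u+\xi_{u'}$, the joint characteristic functions of the $\xi_u$ are determined as well. Finally, the archimedean places are those with $\xi_3>0$, and at these $v(u)$ is a function of $|u|_v$, $|u+1|_v$ and $|u+\sqrt{-1}|_v$.

For a torsion point $\tau$, the automorphism $y\mapsto y+\tau$ of $E(y)$ preserves $\height$ by Corollary~\ref{cor:inv}. Therefore
\[
\int\chi(v(y))\,d\nu_\infty=\int\chi(v(y))\chi(v(\tau))\,d\nu_\infty.
\]
Choose $n$ with $\chi$ nontrivial on $U[n]$. The average of the right side over $\tau\in G[n]$ is $0$.

\smallskip
\emph{Step 3.}
Choose $m$ so that the alternating sum $X^{2m}\to G$ is dominant. Expand
\[
\int\Bigl|\frac1n\sum_{j=1}^n\chi(v(x_j))\Bigr|^{2m}d\nu_\infty .
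\]
The terms with $2m$ distinct indices vanish by Step 2, so the integral is $O(1/n)$. This is summable over the squares $n$. Hence, for almost every $v$, the averages tend to $0$ along the squares for all $\chi\ne1$. By Weyl's criterion the $v(x_j)$ are then dense in $U_v$. So $X_v(\bbC)$ contains all torsion points, and $X=G$.
\end{proof}

\subsection{Constants in function fields}
Until the end of \S\ref{sec:reduction}, $F$ is non-archimedean. Given a base field $E$, put $k_E=E\cap k_F$, and let $\Omega$ be the algebraic closure of $Ek_F$ in $F$.

\begin{lemma}\label{lem:free}
Let $G$ be defined over $E$ and let $x\in G^\circ$. Then $E(x)$ and $k_F$ are algebraically independent over $k_x=E(x)\cap k_F$.
\end{lemma}

\begin{proof}
Let $c$ be a finite tuple of nonzero constants, ordered so that $c_1,\dots,c_e$ is a transcendence basis of $E(x,c)/E(x)$. Let $Z$ be the locus of $c$ over $E(x)$. For any roots of unity $\zeta_j$, each component of $Z$ has a point above $(\zeta_1c_1,\dots,\zeta_ec_e)$, and that point is conjugate to $c$ over $E(x)$. Its coordinates are constants, by Corollary~\ref{cor:inv} for the point $(x,c_1,\dots,c_e)$ of $G\times\Gm^e$.

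These points are dense in $Z$, so $Z$ is defined over $k_F$. It is also defined over the perfect closure of $E(x)$. Hence it is defined over an algebraic extension of $k_x$, and $\trdeg k_x(c)/k_x\le e$.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $G$ be small and defined over $E$, and let $x\in G^\circ$ be generic over $E$. There is a surjective homomorphism $G\to G_0\otimes E$, with $G_0$ semiabelian over $k_E$, such that
\[
\trdeg\Omega(x)/\Omega=\dim G-\dim G_0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free} for the trivial group, $E$ and $k_F$ are linearly disjoint over the algebraically closed field $k_E$. Thus $Ek'\cap k_F=k'$ whenever $k_E\subset k'\subset k_F$. The field $Ek_x\subset E(x)$ is finitely generated over $E$. Hence $k_x=k_E(\varphi(x))$ for some variety $Z$ over $k_E$ and some dominant rational map $\varphi:G\dashrightarrow Z\otimes E$.

By Corollary~\ref{cor:inv}, $k_{x'}=k_E(\varphi(x'))$ for every $x'\in G^\circ$ that is generic over $E$. So the subfield $R=E(\varphi)$ of $E(G)$ is stable under $-1$ and under translation by torsion points.

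Let $f\in R$. Write the function $f(z+z')$ on $G\times G$ as $a/b$ with $a,b\in E(G)\otimes_EE(G)$. Choose an $R$-linear form $\lambda:E(G)\to R$, acting on the first factor, with $\lambda b\ne0$. For all torsion points $\tau$ in a dense open set we have $a(z,\tau)=f(z+\tau)b(z,\tau)$. Since $f(z+\tau)\in R$, the same identity holds for $\lambda a$ and $\lambda b$. By density, $a/b=\lambda a/\lambda b$. Repeating this in the second factor, we may take $a,b\in R\otimes_ER$.

Now let $y\in G^\circ$ be generic over $E(x)$. We have shown that the coordinates of $\varphi(x+y)$ lie in
\[
E(\varphi(x),\varphi(y))\cap k_F=k_E(\varphi(x),\varphi(y)).
\]
This defines a generically associative rational law of composition on $Z$ over $k_E$. Using $-1$, we see that any two of $\varphi(x),\varphi(y),\varphi(x+y)$ generate the same field. By Weil's theorem \cite{Wei}, a variety with such a law is birational, compatibly with the law, to an algebraic group $G_0$ over $k_E$. The map $\varphi$ is generically a homomorphism, so it extends to a surjective homomorphism. In particular $G_0$ is semiabelian. Finally, Lemma~\ref{lem:free} gives $\trdeg\Omega(x)/\Omega=\trdeg E(x)/Ek_x=\dim G-\dim G_0$.
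\end{proof}

Call an abelian variety over $F$ \emph{traceless} if none of its simple factors is isogenous to an abelian variety defined over $k_F$. Lemma~\ref{lem:quot} has the following special case.

\begin{corollary}\label{cor:orth}
Let $B$ be a small traceless abelian variety defined over $E$. A point of $B^\circ$ that is generic in $B$ over $E$ is generic in $B$ over $\Omega$. \qed
\end{corollary}

\subsection{Traceless abelian varieties in characteristic $0$}\label{sec:traceless}
In this subsection $F$ has characteristic $0$. Let $P$ be an abelian variety of dimension $n\ge1$, and let $\omega$ be a nonzero invariant $n$-form on it.

\begin{lemma}\label{lem:jac}
There is a constant $C_P$ with the following property. Let $Y\subset P^2$ be a subvariety of dimension $n$ whose projections $p,q:Y\to P$ are surjective, and put $J=q^*\omega/p^*\omega$. If $S\subset Y\cap(P^2)^\circ$ is dense in $Y$ and $J$ is defined on $S$, then $\inf_{w\in S}\height J(w)\le C_P$.
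\end{lemma}

\begin{proof}
Embed $P^2$ by a symmetric very ample $L$. Let $\partial_1,\dots,\partial_n$ be a basis of invariant vector fields on the first factor, and $\partial_1',\dots,\partial_n'$ the same basis on the second.

Take a large odd integer $a$ and put $c=(1+a^2)/2$. After shrinking $S$, there are sections $s_0,\dots,s_n$ of $cL$ and a smooth open set $U\subset Y$ containing $S$ such that, along $U$, the maps $p,q$ are \'etale, $s_0$ has no zero, and $s_1,\dots,s_n$ generate the ideal of $Y$. For large $l$, the space $V=H^0(P^2,2clL)$ is spanned by the monomials of bidegree $(l,l)$ in the coordinates of $w$ and $aw$. Near each $w\in S$, dehomogenize by nonvanishing coordinates. This gives linear forms $\partial_w^\alpha$ and $\partial_w'^\alpha$ on $V$ for all $\alpha\in\mathbb N^n$.

On each standard chart, our vector fields send the affine coordinates to fixed polynomials in them. Also $\partial(u\circ[a])=a(\partial u)\circ[a]$. So a derivative of order at most $l$ of one of our monomials is an integer polynomial of degree $O(l)$ in the affine coordinates of $w$ and $aw$ and in finitely many fixed elements of $F$. Integers have absolute value at most $1$ almost everywhere. By \eqref{eq:orbit}, the tuple of all these derivatives at a point $w\in S$ therefore has height at most $Cl$, where $C$ is independent of $Y$, $a$ and $l$.

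Let $V_j\subset V$ consist of the sections vanishing to order at least $j$ along $U$. The $\partial'_i$ form a basis of the normal bundle of $U$. For $s\in V_j$ and $|\alpha|=j$, the local derivatives $\partial'^\alpha s|_Y$ glue to a section of $2clL|_Y$, because the lower derivatives vanish on $Y$. These sections are all zero exactly when $s\in V_{j+1}$. So the forms $\partial_w'^\alpha$ with $w\in S$ and $|\alpha|=j$ span the dual of $V_j/V_{j+1}$. Moreover,
\[
\dim V/V_{l+1}\le b\,h^0(Y,2clL),\qquad\text{where } b=\#\{\alpha:|\alpha|\le l\}.
\]

Let $m=h^0(Y,clL)$. For large $l$ we can choose $w_1,\dots,w_m\in S$ at which sections $s'\in H^0(P^2,clL)$ take arbitrary values. For $j\le l$, consider the sections $s's_0^{l-j}s_1^{\beta_1}\cdots s_n^{\beta_n}$ with $|\beta|=j$. They show that the forms $\partial_{w_i}'^\alpha$ with $i\le m$ and $|\alpha|=j$ are independent on $V_j$. Complete them by other forms $\partial_w'^\alpha$ of order $j$ to a basis of the dual of $V_j/V_{j+1}$. Evaluate the forms so chosen, for all $j\le l$, on a monomial basis of $V/V_{l+1}$. This gives the rows of an invertible matrix.

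Now replace the rows $\partial_{w_i}'^\alpha$, $|\alpha|\le l$, by $\partial_{w_i}^\alpha$. In the normal space at $w_i$, the $\partial$'s are obtained from the $\partial'$'s by a matrix of determinant $\pm J(w_i)$. Modulo rows of lower order, the rows of order $j$ change by the $j$-th symmetric power of this matrix. The change is therefore block triangular. Each index $i$ for which it is made multiplies the determinant by $\pm J(w_i)^e$, where
\[
e=\sum_{|\alpha|\le l}\alpha_1=\frac{lb}{n+1}.
\]
Lemma~\ref{lem:det} yields
\[
\frac{lb}{n+1}\sum_{i=1}^m\height J(w_i)\le b\,h^0(Y,2clL)\,Cl.
\]
Since $h^0(Y,2clL)/m\to2^n$ as $l\to\infty$, we may take $C_P=2^n(n+1)C$.
\end{proof}

\begin{lemma}\label{lem:const}
Assume that $P$ is traceless. Let $W$ be a small subvariety of dimension $n$ of an abelian variety, and let $p,q$ be homomorphisms that map $W$ onto $P$. Then $J=q^*\omega/p^*\omega$ is a constant function on $W$.
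\end{lemma}

\begin{proof}
Choose a base field $E$ of definition and independent generic points $w_1,\dots,w_m$ of $W$ of height $0$. By Corollary~\ref{cor:inv}, the $J(w_j)$ all have the same height $\eta$.

Given signs $\epsilon_j=\pm1$, let $(p_j,q_j)$ be $(p,q)$ if $\epsilon_j=1$ and $(q,p)$ otherwise. Put
\[
z=p_1(w_1),\qquad\gamma_j=p_{j+1}(w_{j+1})-q_j(w_j)\quad(j<m),\qquad y=q_m(w_m).
\]
Inductively, all $w_j$ are algebraic over $E(z,\gamma)$. Counting transcendence degrees, we see that $z$ is generic in $P$ over $E'=\ov{E(\gamma)}$. Translation invariance of $\omega$ gives the identity of differential forms over $E'$
\[
y^*\omega=u\cdot z^*\omega,\qquad u=\prod_jJ(w_j)^{\epsilon_j}.
\]
So the locus $Y$ of $(z,y)$ over $E'$ is as in Lemma~\ref{lem:jac}, and its Jacobian at $(z,y)$ is $u$.

For each torsion point $\tau$ of $P$, choose an $E'$-embedding $\sigma_\tau:\ov{E(z,\gamma)}\to F$ with $\sigma_\tau z=z+\tau$. By Corollary~\ref{cor:inv}, the points $\sigma_\tau(z,y)$ have height $0$, and $\height(\sigma_\tau u)=\height(u)$. These points are dense in $Y$. Hence $\height(u)\le C_P$ for every choice of signs.

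By Khintchine's inequality, the mean of $|\sum_j\epsilon_jb_j|$ over all signs is at least $(3m)^{-1/2}\sum_j|b_j|$ for real $b_j$. Take $b_j=\log|J(w_j)|_v$ and integrate. By \eqref{eq:L1} we get $\eta\sqrt{m/3}\le C_P$. As $m$ is arbitrary, $\eta=0$, so $J(w_1)\in k_F\subset\Omega$. But $w_1$ is generic in $W$ over $\Omega$, by Corollary~\ref{cor:orth} applied to $p(w_1)$. So $J$ is constant.
\end{proof}

We also need a classical fact on sums of subvarieties; compare \cite[Chapter 8]{Deb}.

\begin{lemma}\label{lem:sum}
Let $X_1,\dots,X_m$ be subvarieties of an abelian variety in characteristic $0$. If $Z=X_1+\dots+X_m$ has finite stabilizer, then $\dim Z=\sum_i\dim X_i$.
\end{lemma}

\begin{proof}
Take a generic point $(x_i)$ of $\prod X_i$ over an algebraically closed field of definition, and put $z=\sum x_i$. If the claim fails, the fibre over $z$ contains a curve through $(x_i)$. Some projection $\Gamma\subset X_i$ of this curve is again a curve. Identify tangent spaces by translation. The general tangent lines of $\Gamma$ lie in $T_zZ$. By generic smoothness they span $\Lie N$, where $N\neq0$ is the abelian subvariety generated by $\Gamma-\Gamma$. Now $N$ is defined over the ground field and $z$ is generic. So the vector fields in $\Lie N$ are tangent to $Z$. Hence $N$ stabilizes $Z$, a contradiction.
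\end{proof}

\begin{proposition}\label{prop:traceless}
In characteristic $0$, every small subvariety $X$ of a traceless abelian variety $B$ is a coset.
\end{proposition}

\begin{proof}
Assume that $0\in X$, that $X$ generates $B$, and that $X\ne B$. Replace $B$ by a nonzero quotient, and $X$ by its image, so that $\dim X/\dim B$ is minimal. Then $d=\dim X$ and $g=\dim B$ satisfy $0<d<g$. We claim that
\[
\Phi:X^g\to B^d,\qquad\Phi(x_1,\dots,x_g)=\sum_{i=1}^g(x_i,ix_i,\dots,i^{d-1}x_i)
\]
is surjective.

Let $Z$ be its image and put $B'=B^d/\Stab(Z)$. Let $X_i\subset B_i\subset B'$ be the images of $X\subset B$ under the $i$-th summand. By minimality, $\dim X_i\ge(d/g)\dim B_i$. By the Vandermonde determinant, any $d$ of the $B_i$ generate $B'$. Averaging gives $\sum_i\dim B_i\ge(g/d)\dim B'$. Thus $\sum_i\dim X_i\ge\dim B'$, and Lemma~\ref{lem:sum} shows that $Z/\Stab(Z)=B'$. This proves the claim.

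So $\Phi$ is \'etale at some tuple $(x_1,\dots,x_g)$ of smooth points of $X$. It is not \'etale at $(x_j,\dots,x_j)$, where the image of its differential lies in $(T_{x_j}X)^d$.

Let $W=X^{g\times g}$ and $P=(B^d)^g$. Define $p,q:W\to P$ by applying $\Phi$ to the rows and to the columns respectively. At the matrix whose rows all equal $(x_1,\dots,x_g)$, the form $p^*\omega$ is nonzero and $q^*\omega$ vanishes. By Lemma~\ref{lem:const}, however, $q^*\omega$ is a nonzero constant multiple of $p^*\omega$. This is a contradiction.
\end{proof}

\subsection{Reduction to the abelian quotient}\label{sec:reduction}
The characteristic is again arbitrary. By Poincar\'e reducibility there is an isogeny $A\to A_0\times A_1$ over $F$, with $A_0$ defined over $k_F$ and $A_1$ traceless. Let $(\pi_0,\pi_1):G\to A_0\times A_1$ be its composition with $\pi$.

\begin{proposition}\label{prop:reduction}
Let $X\subset G$ be small, and assume that the closure of $\pi_1(X)$ is a coset. Then the subgroup $G'\subset\wt G$ generated by $\wt X-\wt X$ is isogenous to a semiabelian variety defined over $k_F$.
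\end{proposition}

\begin{proof}
Translate $X$ so that $0\in X$. The closure $B$ of $\pi_1(X)$ is then a small traceless abelian variety. Choose a base field $E$ over which all data are defined, with $A_0$ defined over $k_E$. Let $x\in X\cap G^\circ$ be generic over $E$, and let $Y\subset X$ be the locus of $x$ over $\Omega$. We show that $Y$ is a coset.

The map $\pi_0$ is constant on $Y$, because $\pi_0(x)\in A_0(k_F)$. By Corollary~\ref{cor:orth}, $\pi_1(Y)$ is dense in $B$. Let $H\supset T$ be the reduced identity component of the preimage of $0\times B$ in $G$. Then $Y\subset x+H$, and $\pi(Y)$ is dense in $\pi(x+H)$.

Choose a subtorus $T'\subset T$, maximal with the property that $Y\to G/T'$ is generically finite onto its image. Let $Y'$ be the closure of that image, and let $x'$ be the image of $x$. By maximality, every one-dimensional subtorus of $T/T'$ stabilizes $Y'$. So $T/T'$ does, and $Y'=x'+H/T'$.

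The variety $Y$ is defined over $E'=\ov{E(c)}$ for a finite tuple $c\in\Gm^r(k_F)$, and $x$ is algebraic over $E'(x')$. Let $\tau\in H$ be a torsion point. Both $x'$ and $x'+\tau$ are generic in $Y'$ over $E'$. So there is an $E'$-embedding $\sigma:\ov{E(c,x')}\to F$ with $\sigma x'=x'+\tau$. Apply Corollary~\ref{cor:inv} to the point $(c,x')$ of $\Gm^r\times G/T'$. It shows that $\sigma x\in Y\cap G^\circ$. Therefore
\[
\sigma x-x-\tau\in T'\cap G^\circ=T'(k_F),
\]
and so $\delta=\sigma x-x$ lies in $G(\Omega)$. Since $x+\delta\in Y$ and $x$ is generic in $Y$ over $\Omega$, we get $Y+\delta=Y$.

The image of $\Stab(Y)$ in $G/T'$ thus contains the image of every torsion point of $H$. Being closed, it contains $H/T'$, which has dimension $\dim Y$. Hence $Y=x+N$ for a semiabelian subvariety $N$.

Now $N$ is defined over $E$, the point $x$ is generic in $X$ over $E$, and $x+N\subset X$. So $N\subset\Stab(X)$. The image of $Y$ in $\wt G$ is then a single point, which means that the image of $x$ lies in $\wt G(\Omega)$.

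This holds for every generic $x\in X\cap G^\circ$ over $E$. An alternating sum of enough independent such points gives a point of $G'(\Omega)$ that has height $0$ and is generic in $G'$ over $E$. The homomorphism of Lemma~\ref{lem:quot} for $G'$ is therefore an isogeny.
\end{proof}

\subsection{Proof of the main result}
It remains to descend from $k_F$ to $k=K\cap k_F$. Let $\Lambda$ be an algebraically closed field of uncountable transcendence degree over $F$.

\begin{lemma}\label{lem:descent}
Let $S$ be a variety over $k$, and let $\Sigma\subset S(\Lambda)$ be a nonempty countable union of constructible sets. If $\Sigma$ is stable under $\Aut(\Lambda/K)$ and $\Aut(\Lambda/k_F)$, then it contains a $k$-point.
\end{lemma}

\begin{proof}
Among the subvarieties $Z$ that have a dense open subset contained in $\Sigma$, consider those of maximal dimension. There are countably many, since each is a component of the closure of one of the given constructible sets. Both groups permute them. An element outside $K$ has uncountably many conjugates over $K$, so each $Z$ is defined over $K$. Likewise it is defined over $k_F$, and hence over $k$. Its $k$-points are then dense, and one of them lies in $\Sigma$.
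\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sat} we may assume that $X$ is small over $F$. If $F$ is archimedean, Proposition~\ref{prop:arch} shows that $\wt X$ is a point of height $0$, and we are done. So let $F$ be non-archimedean.

We check that the closure of $\pi_1(X)$ is a coset. This is obvious if $\dim A\le1$, and it is Proposition~\ref{prop:traceless} in characteristic $0$. Suppose instead that (BC) holds for $A$. The closure $Z$ of $\pi(X)$ has a dense set of points of height $0$ over a countable subfield of $F$. Over a proper adelic curve, the N\'eron--Tate height of a subvariety is at most its essential minimum (Zhang's inequality; see \cite[Proposition 6.4.4]{CM20} with \cite[Theorem B]{CM24}). So $\hh(Z)=0$, and (BC) gives $Z=\tr(Z_0\otimes K)+B+a$. The trace maps to $0$ in the traceless variety $A_1$, so the image of $Z$ is a coset.

By Proposition~\ref{prop:reduction}, the group $G'$ generated by $\wt X-\wt X$ is isogenous over $F$ to a group defined over $k_F$. It is itself defined over $K$. Spread it out to a family $(G'_s)$ over a $k$-variety $S$, and let $\Sigma$ be the set of $s\in S(\Lambda)$ for which $G'_s$ is isogenous to $G'$. Graphs of isogenies lie in countably many algebraic families, so Lemma~\ref{lem:descent} applies to $\Sigma$. We obtain a semiabelian variety $G_0$ over $k$ and an isogeny $\psi:G_0\otimes K\to G'$.

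Choose $x_1\in\wt X(K)$ and $x_0\in\wt X\cap\wt G^\circ$. Let $Y$ be a component of $\psi^{-1}(\wt X-x_1)$; it is defined over $K$. Some translate $Y_0$ of $Y$ by a point of $G_0(F)$ maps onto $\wt X-x_0$. Its points in $G_0^\circ=G_0(k_F)$ are dense, so $Y_0$ is defined over $k_F$.

Spread $Y$ out to a family of subvarieties of $G_0$ over a $k$-variety. Apply Lemma~\ref{lem:descent} to the set of parameters whose fibre is a translate of $Y$. This gives a translate $X_0$ of $Y$ defined over $k$. Since $X_0$ and $Y_0$ are both defined over $k_F$, we have $Y_0=X_0+y$ for some $y\in G_0(k_F)$. Therefore
\[
\wt X=\psi(X_0\otimes K)+g,\qquad g=\psi(y)+x_0\in\wt G^\circ.
\]
Finally, $\psi$ factors through $\tr$ by a finite homomorphism $G_0\to\wt G^{K/k}$ defined over $k$. So $X$ is special.
\end{proof}

\end{document}
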